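\documentclass[12pt]{article}

\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Int}{\mathbf{Int}}
\newcommand{\ML}{\mathbf{ML}}
\newcommand{\Sk}{\mathbf{Sk}}
\newcommand{\SU}{\mathbf{SU}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\oi}{{\bar\imath}}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{An undecidable superintuitionistic propositional calculus with a one-line axiom}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We prove that the intuitionistic propositional calculus becomes undecidable when the axiom
\[
((\neg p \to q) \to q \vee r) \to (p \to q) \vee (q \to r)
\]
is added to it. Moreover, every logic between this calculus and Medvedev's logic is undecidable already for formulas in two variables, and two cannot be lowered to one. In particular, the 2-variable fragment of Medvedev's logic is $\Pi^0_1$-complete, that of Skvortsov's logic is $\Sigma^0_1$-complete, and no consistent logic with the disjunction property that contains the axiom is decidable.
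\end{abstract}

\section{Introduction}

How simple can an undecidable propositional calculus be? The question goes back to the first example, due to Linial and Post~\cite{LP}. For superintuitionistic calculi, many simple axioms are known to give decidable logics. This holds for disjunction-free axioms (McKay~\cite{McKay}), for 1-variable axioms (Sobolev~\cite{Sob}), and for the Kreisel--Putnam axiom (Gabbay~\cite{Gab})
\[
KP = (\neg p \to q \vee r) \to (\neg p \to q) \vee (\neg p \to r).
\]

Undecidable superintuitionistic calculi have been known since Shehtman's work of 1978~\cite{Sheh}. His additional axioms used 7 variables. Chagrov~\cite{Chag} lowered this number to 4, and Bokov~\cite{Bok} lowered it to 3. All these axioms are very long, because each of them transcribes, rule by rule, a system with an undecidable problem, such as a Minsky machine. We know of no earlier undecidable superintuitionistic calculus whose axiom was not designed in this way.

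Natural undecidable logics were found in 2026. Almeida and Knudstorp~\cite{AK} and, independently, Pawlowski~\cite{Paw} proved that Medvedev's logic $\ML$ is undecidable. The former paper also treats Skvortsov's logic $\Sk$, and Xiao~\cite{Xiao} obtained the same result for the logic $\mathbf{Cheq}$. These logics are defined semantically, and neither $\ML$~\cite{MSS} nor $\mathbf{Cheq}$~\cite{Xiao} is finitely axiomatizable. The proofs for $\ML$ use tilings, and the number of variables in the formulas of~\cite{AK} grows with the set of tiles.

We show that undecidability is caused by the single axiom
\[
A = ((\neg p \to q) \to q \vee r) \to (p \to q) \vee (q \to r).
\]
It has 8 occurrences of connectives, one fewer than $KP$. The logic it defines is not new. We shall see that it is the logic $\SU$ studied by Chen~\cite{Chen}, which is given by the axiom
\[
su = ((\neg p \to q) \wedge (\neg q \to p) \to r \vee s) \to (p \to r) \vee (q \to s).
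\]
Chen relates this formula to an older axiom of Andrews, and proves that $\SU$ is strongly Kripke complete and has the disjunction property.

Our theorem covers every logic between $\SU$ and $\ML$, and the formulas used in the reduction contain only two variables. It therefore also sharpens the results of~\cite{AK,Paw} on $\ML$ and $\Sk$ to the least possible number of variables. The proof needs only two 2-variable consequences of $A$, so it also settles the question on 2-variable axioms left open in~\cite{Bok}.

We do not use tilings. As in the constructions of Shehtman and Chagrov (see~\cite[Chapter~16]{CZ}), a number is represented by a position on a ladder of the Rieger--Nishimura type. The difference is that the program of the machine is placed in the formula being tested, and the axiom serves only to carry information from one step of the computation to the next. Our way of replacing many variables by two is related to that of Rybakov~\cite{Ryb}.

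Section 2 fixes the notation. Section 3 contains the main theorem, its proof and its corollaries. Section 4 lists some remarks and open problems.

\section{Definitions}

Our terminology follows~\cite{CZ}. Formulas are built from propositional variables by means of $\bot$, $\wedge$, $\vee$, $\to$, with $\neg$ and $\leftrightarrow$ as abbreviations. The connectives $\wedge$ and $\vee$ bind more strongly than $\to$ and $\leftrightarrow$.

A \emph{superintuitionistic logic} is a set of formulas that contains the intuitionistic logic $\Int$ and is closed under modus ponens and substitution. The least such logic containing a set $\Gamma$ is denoted by $\Int + \Gamma$, and it is called a \emph{calculus} if $\Gamma$ is finite. A logic has the \emph{disjunction property} if it contains $B$ or $C$ whenever it contains $B \vee C$. The \emph{2-variable fragment} of a set of formulas consists of those of its members that have no variables other than $p$ and $q$.

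A \emph{Kripke model} is a poset together with an upward closed set of points for each variable. We write $x \models B$ if $B$ is true at $x$, and we say that $x$ \emph{sees} $y$ if $x \leq y$. We use the canonical model theorem in the following form: if a formula does not belong to a logic $L$, then it is refuted in some Kripke model at every point of which all formulas of $L$ are true.

The \emph{Medvedev frame} over a set $I$ consists of all nonempty subsets of $I$, where $\alpha$ sees $\beta$ iff $\alpha \supseteq \beta$. In a model on this frame, $\neg B$ is true at $\alpha$ iff $B$ is false at every one-element subset of $\alpha$. \emph{Medvedev's logic} $\ML$ is the set of formulas valid in all finite Medvedev frames. \emph{Skvortsov's logic} $\Sk \subseteq \ML$ is the set of formulas valid in all Medvedev frames. The complement of $\ML$ is recursively enumerable (r.e.) by definition, and $\Sk$ is r.e. by~\cite{Skv}.

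Finally, let $\mathbf{U} = \Int + \{A_1, A_2\}$, where
\begin{align*}
A_1 &= (\neg\neg p \to p \vee q) \to (\neg\neg p \to p) \vee (\neg\neg p \to q), \\
A_2 &= ((\neg\neg p \to q) \to q \vee (\neg\neg p \to p)) \to (\neg p \to q) \vee (q \to (\neg\neg p \to p)).
\end{align*}
The notation $\vdash B$ always means $B \in \mathbf{U}$.

\section{Main result}

\begin{theorem} \label{T:main}
The calculus $\Int + A$ is undecidable. More precisely,
\[
\mathbf{U} \subseteq \Int + A \subseteq \Sk \subseteq \ML,
\]
and every set of formulas $L$ with $\mathbf{U} \subseteq L \subseteq \ML$ has an undecidable 2-variable fragment. This fragment is $\Sigma^0_1$-complete if $L$ is r.e., and $\Pi^0_1$-complete if the complement of $L$ is r.e.
\end{theorem}

To each machine $\M$ of a certain kind we assign a formula $\Phi_\M$ in $p$ and $q$. If $\M$ accepts, then $\Phi_\M$ is refuted in a finite Medvedev frame. If $\M$ rejects, then $\Phi_\M$ is derivable in $\mathbf{U}$.

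The intended frame is built over a set with three parts. The first part carries a ladder, and each of the other two is a copy of the computation. An element of a copy stores a configuration by marking positions on the ladder. To make a step, we take the ladder with the current element and join it to the whole of the other copy. Inside this union we find the next element, and then we discard the old one. The axiom $A$ provides the unions, and it ensures that no information is lost when the old element is discarded.

\subsection{Register machines}

A \emph{machine} $\M$ has four registers and a finite set of states. Three distinct states are singled out: the initial state $s_0$ and the terminal states $acc$ and $rej$. A \emph{configuration} is a tuple $\kappa = \langle s, m_1, m_2, m_3, m_4 \rangle$, where $s$ is a state and $m_a \geq 0$ is the content of register $a$. Each nonterminal state $s$ has exactly one instruction, of one of two forms:
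\begin{center}
\begin{tabular}{ll}
$s \mapsto \langle a, t \rangle$: & add $1$ to $m_a$ and go to $t$; \\
$s \mapsto \langle a, b, t, u \rangle$: & go to $t$ if $m_a \leq m_b$, and to $u$ otherwise.
\end{tabular}
\end{center}
The \emph{computation} $\kappa_0, \kappa_1, \ldots$ of $\M$ starts from $\kappa_0 = \langle s_0, 0,0,0,0 \rangle$. The machine \emph{accepts} if the computation reaches $acc$, and \emph{rejects} if it reaches $rej$.

Let $\varphi_e$ be the $e$-th partial recursive function, and put $\mathcal{K}_j = \{ e \mid \varphi_e(e) = j \}$ for $j = 0, 1$. These two sets are effectively inseparable~\cite{Rog}. Hence a set that contains one of them and is disjoint from the other is not recursive. If such a set is r.e., then it is creative and therefore $\Sigma^0_1$-complete.

\begin{lemma} \label{L:machine}
Given $e$, one can construct a machine $\M_e$ that accepts if $e \in \mathcal{K}_0$ and rejects if $e \in \mathcal{K}_1$.
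\end{lemma}
\begin{proof}
By Minsky's theorem~\cite{Min}, one can construct a two-counter machine that behaves in this way when started with empty counters. Represent its counters by $m_1 - m_2$ and $m_3 - m_4$. To increase the first counter, add $1$ to $m_1$. To test it for zero, check whether $m_1 \leq m_2$. To decrease it when it is positive, add $1$ to $m_2$. The second counter is treated in the same way.
\end{proof}

\subsection{Properties of the axioms}

\begin{lemma} \label{L:interval}
$\mathbf{U} \subseteq \Int + A \subseteq \Sk$.
\end{lemma}
\begin{proof}
The formula $A_2$ results from $A$ by substituting $\neg p$ for $p$ and $\neg\neg p \to p$ for $r$. Next, substitute $\neg\neg p$, $p$, $q$ for $p$, $q$, $r$ in $A$. Since $\neg\neg\neg p \to p$ is equivalent to $\neg\neg p$, we obtain
\[
(\neg\neg p \to p \vee q) \to (\neg\neg p \to p) \vee (p \to q).
\]
This gives $A_1$, because $\neg\neg p \to p \vee q$ and $p \to q$ together imply $\neg\neg p \to q$.

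Now let a point $\alpha$ of a model on a Medvedev frame refute the conclusion of $A$. There are $\beta, \gamma \subseteq \alpha$ such that $\beta \models p$, $\beta \not\models q$, $\gamma \models q$ and $\gamma \not\models r$. A nonempty subset of $\beta \cup \gamma$ at which $\neg p$ is true cannot meet $\beta$, so it lies in $\gamma$. Thus $\neg p \to q$ is true at $\beta \cup \gamma$, whereas $q \vee r$ is false there. Hence $\alpha$ refutes the premise of $A$.
\end{proof}

Let $E$ be a formula of the form $\neg E'$. We call a formula $C$ \emph{$E$-local} if $\vdash (E \to C) \to C$, and \emph{dense} if $\vdash \neg\neg C$. The following facts need only intuitionistic logic. A conjunction of $E$-local formulas is $E$-local. An implication $B \to C$ is $E$-local if $C$ is $E$-local, and also if $\vdash B \to E$. If $B$ is dense and $\vdash B \to C$, then $C$ is dense.

The axioms of $\mathbf{U}$ enter the proof only through the next lemma.

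\begin{lemma} \label{L:key}
Let $B$ and $C$ be $E$-local, and let $C$ be dense. Then
\begin{enumerate}
\item[(a)] $C \vee B$ is dense and $E$-local;
\item[(b)] $\vdash (B \to C \vee D) \to (B \to C) \vee (\neg E \to D)$ for every formula $D$;
\item[(c)] $\vdash (B \to C \vee E) \to (B \to C) \vee E$.
\end{enumerate}
\end{lemma}
\begin{proof}
We substitute $E \wedge C$ for $p$. As $C$ is dense and $E$ is a negation, the formulas $\neg\neg p$, $\neg p$ and $\neg\neg p \to p$ become equivalent to $E$, $\neg E$ and $C$, respectively.

(a) With $B$ in place of $q$, the axiom $A_1$ gives
\[
\vdash (E \to C \vee B) \to C \vee (E \to B),
\]
and $E \to B$ implies $B$. Density is clear.

(b) Substitute $B' = B \wedge (\neg E \to D)$ for $q$ in $A_2$. The formula $E \to B'$ is equivalent to $E \to B$, and hence to $B$. Therefore
\[
\vdash (B \to B' \vee C) \to (\neg E \to B') \vee (B' \to C).
\]
The premise follows from $B \to C \vee D$. The first disjunct of the conclusion implies $\neg E \to D$. Since $E \wedge B$ implies $B'$, the second disjunct implies $B \to (E \to C)$, and hence $B \to C$.

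(c) Take $D = E$ in (b) and note that $\neg E \to E$ is equivalent to $E$.
\end{proof}

\subsection{Encoding of configurations}

Fix a machine $\M$. In what follows $i \in \{1,2\}$, $\oi = 3 - i$, $p_1 = p$ and $p_2 = q$. Put
\begin{gather*}
E_1 = \neg(p \wedge \neg q), \qquad E_2 = \neg(\neg p \wedge q), \qquad E_* = E_1 \vee E_2, \\
F_i = \neg E_i \to p_i,
\end{gather*}
and define the \emph{ladder formulas} by
\begin{gather*}
T_0 = \neg\neg(p \wedge q) \to p \wedge q, \qquad T_1 = \neg\neg(p \wedge q) \to p, \\
T_{n+2} = T_{n+1} \vee (T_{n+1} \to T_n).
\end{gather*}
Let $K$ be the number of states of $\M$ plus $10$. For $0 \leq k \leq K-2$ we define the \emph{label}
\[
L_k^i = T_K \vee E_i \vee \bigl( E_\oi \wedge T_{k+1} \to T_k \vee (T_0 \to p_i) \bigr).
\]
We give these $K-1$ labels the names
\[
R^i, \qquad S_s^i \ \ (s \text{ a state}), \qquad P_a^i,\ Q_a^i \ \ (1 \leq a \leq 4),
\]
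using the same correspondence between indices $k$ and names for both values of $i$. Put
\[
N^i = R^i \vee \bigvee_{a} (Q_a^i \to P_a^i).
\]
The \emph{$i$-th code} of a configuration $\kappa = \langle s, m_1, \ldots, m_4 \rangle$ is the formula
\[
C_\kappa^i = S_s^i \wedge \bigwedge_a \bigl( (P_a^i \leftrightarrow T_{K+m_a} \vee E_i) \wedge (Q_a^i \leftrightarrow T_{K+m_a+1} \vee E_i) \bigr).
\]

\begin{lemma} \label{L:local}
For all $n$, $k$, $\kappa$ and $i$, the following statements hold.
\begin{enumerate}
\item[(a)] $\vdash T_n \to T_{n+1}$, and $T_n$ is dense, $E_1$-local and $E_2$-local.
\item[(b)] The formulas $T_n \vee E_i$, $L_k^i$ and $N^i$ are dense and $E_\oi$-local. The formula $C_\kappa^i$ is $E_\oi$-local.
\item[(c)] $\vdash (T_{n+1} \to T_n \vee E_*) \leftrightarrow (T_{n+1} \to T_n) \vee E_*$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The implications are clear. The formula $T_0$ is a classical tautology, so it is dense by Glivenko's theorem, and then every $T_n$ is dense. Since $\neg\neg(p \wedge q)$ implies $E_i$, the formulas $T_0$ and $T_1$ are $E_i$-local. For the remaining $T_n$, use induction and Lemma~\ref{L:key}(a).

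(b) The formula $p \wedge \neg q$ implies $E_2$, so $E_2 \to E_1$ implies $E_1$. Thus $E_1$ is $E_2$-local, and symmetrically $E_2$ is $E_1$-local. The last disjunct of $L_k^i$ is $E_\oi$-local because its premise implies $E_\oi$. Now Lemma~\ref{L:key}(a) applies to $T_n \vee E_i$, then to $L_k^i$, and then to $N^i$. The code $C_\kappa^i$ is a conjunction of a label and of implications with $E_\oi$-local conclusions.

(c) The implication from right to left is intuitionistic. For the converse, apply Lemma~\ref{L:key}(c) twice with $B = T_{n+1}$: first with $E = E_2$ and $C = T_n \vee E_1$, and then with $E = E_1$ and $C = T_n$.
\end{proof}

\subsection{Kripke model of an accepting computation} \label{S:model}

Throughout this subsection, $\M$ accepts and its computation is $\kappa_0, \ldots, \kappa_\ell$. Note that $\ell \geq 1$. Choose $h$ so that $K + m \leq h - 2$ for every number $m$ that occurs in a register during the computation.

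We first define a finite poset $G$, each point $g$ of which has a \emph{rank} $\rk g \geq -1$. Its points are:
\begin{itemize}
\item $w_n$ of rank $n$, for $n \in \{0, 1, \ldots, h-2, h\}$; the points $w_n$ with $n \geq K$ are called \emph{working};
\item $c_{k,w}$ of rank $k$ and $d_{k,w}$ of rank $-1$, for each $0 \leq k \leq K-2$ and each working point $w$;
\item a point $\infty$ of rank $-1$.
\end{itemize}
The order is the reflexive and transitive closure of the relations
\begin{gather*}
w_n \leq w_m \ \ (m \leq n-2), \qquad c_{k,w} \leq w_m \ \ (m \leq k-2), \\
w \leq c_{k,w} \leq d_{k,w}, \qquad g \leq \infty \ \ (g \in G).
\end{gather*}
Thus $w_h$ is the least point and $\infty$ is the greatest. The working points are exactly the points of rank at least $K$. The rank does not increase along the order, and for all $g \in G$ and $n \geq 0$
\begin{equation} \label{E:ladder}
g \text{ sees a point of rank } n \quad \Longleftrightarrow \quad \rk g = n \ \text{ or } \ \rk g \geq n+2.
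\end{equation}

Let $Y_i = \{ y_0^i, \ldots, y_\ell^i \}$, where $G$, $Y_1$, $Y_2$ are pairwise disjoint. We work in the Medvedev frame over $I = G \cup Y_1 \cup Y_2$. For $\alpha \subseteq I$ put
\[
\pi(\alpha) =
\begin{cases}
w_h, & \text{if } G \setminus \alpha \text{ is empty}; \\
\max (G \setminus \alpha), & \text{if } G \setminus \alpha \text{ is a nonempty chain}; \\
\infty, & \text{otherwise}.
\end{cases}
\]
This is a standard way to map a Boolean algebra onto a poset with least and greatest points. The pairs $w_0, w_1$ and $w_2, w_3$ are incomparable, so $\pi(\alpha) = \infty$ whenever $|\alpha \cap G| \leq 1$.

\begin{lemma} \label{L:pi}
If $\beta \subseteq \alpha$, then $\pi(\alpha) \leq \pi(\beta)$. If $\alpha \neq \varnothing$ and $\pi(\alpha) \leq g$, then there is a nonempty $\beta \subseteq \alpha$ with $\pi(\beta) = g$ and $\beta \setminus G = \alpha \setminus G$.
\end{lemma}
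\begin{proof}
The first claim is immediate. For the second, take $\beta = \alpha$ if $\pi(\alpha) = g$. Otherwise $\pi(\alpha) \neq \infty$, so $G \setminus \alpha$ is a possibly empty chain lying strictly below $g$. Take $\beta = \alpha \setminus \{g\}$. Then $G \setminus \beta$ is a chain with maximum $g$, and $\beta$ is nonempty because $G$ is not a chain.
\end{proof}

Let $y = y_n^i$ and $\kappa_n = \langle s, m_1, \ldots, m_4 \rangle$. For each $k \leq K-2$ we define a set $\Delta_k(y) \subseteq G$ according to the name of $L_k^i$:
\begin{center}
\begin{tabular}{l|l}
name of $L_k^i$ & $\Delta_k(y)$ \\ \hline
$R^i$ & $G \setminus \{w_h\}$ \\
$S_s^i$ & $G$ \\
$S_t^i$ with $t \neq s$ & $\{ g \mid \rk g < K \}$ \\
$P_a^i$ & $\{ g \mid \rk g < K + m_a \}$ \\
$Q_a^i$ & $\{ g \mid \rk g < K + m_a + 1 \}$
\end{tabular}
\end{center}
Each of these sets is upward closed and contains all nonworking points. We say that a set $Y \subseteq Y_i$ \emph{marks} the point $d_{k,w}$ if either $|Y| \geq 2$, or $Y = \{y\}$ and $w \notin \Delta_k(y)$. No other points are marked.

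Now we define the valuation.\begin{itemize}
\item The variable $p_i$ is true at $\alpha$ if $\alpha \cap Y_\oi = \varnothing$, $Y_i \not\subseteq \alpha$, $\rk \pi(\alpha) = -1$, and $\alpha \cap Y_i$ does not mark $\pi(\alpha)$.
\item In addition, $p$ is true at $\alpha$ if $\alpha \subseteq G$ and $\rk \pi(\alpha) = 0$.
\end{itemize}
In all other cases the variables are false. Truth passes to nonempty subsets, since a point of rank $-1$ sees only itself and $\infty$, and a point of rank $0$ sees only itself and points of rank $-1$. So we have a Kripke model, which we denote by $\mathfrak{M}$.

\begin{lemma} \label{L:semantic}
The following statements hold for every point $\alpha$ of $\mathfrak{M}$.
\begin{enumerate}
\item[(a)] $\alpha \models E_i$ iff $\alpha \cap Y_i = \varnothing$. Also, $\alpha \not\models F_i$ iff $Y_i \subseteq \alpha$.
\item[(b)] $\alpha \models T_n$ iff $\rk \pi(\alpha) < n$.
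\item[(c)] If $\alpha \cap Y_i = \varnothing$, then $\alpha \models L_k^i$.
\item[(d)] If $\alpha \cap Y_i = \{y\}$, then $\alpha \models L_k^i$ iff $\pi(\alpha) \in \Delta_k(y)$.
\item[(e)] If $|\alpha \cap Y_i| \geq 2$, then $\alpha \models L_k^i$ iff $\pi(\alpha)$ is not a working point.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) At one-element subsets of $G$ both variables are true. Since $|Y_i| \geq 2$, at one-element subsets of $Y_i$ the variable $p_i$ is true and $p_\oi$ is false. This gives the claim about $E_i$. It also shows that $\neg E_i$ is true exactly at the nonempty subsets of $Y_i$. Among these, $p_i$ is false only at $Y_i$ itself, which gives the claim about $F_i$.

(b) The formula $\neg\neg(p \wedge q)$ is true exactly at the nonempty subsets of $G$. At such a subset $\beta$, the formula $p \wedge q$ is true iff $\rk \pi(\beta) < 0$, and $p$ is true iff $\rk \pi(\beta) < 1$. Since $\pi(\alpha) = \pi(\alpha \cap G)$ and $\pi(\varnothing) = \infty$, the claim holds for $n = 0, 1$.

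Suppose that it holds for $n$ and $n+1$. By Lemma~\ref{L:pi}, the formula $T_{n+1} \to T_n$ is false at $\alpha$ iff $\pi(\alpha)$ sees a point of rank $n$. By~\eqref{E:ladder}, it is therefore true iff $\rk \pi(\alpha) < n$ or $\rk \pi(\alpha) = n+1$. Hence $T_{n+2}$ is true iff $\rk \pi(\alpha) < n+2$.

(c) This follows from (a).

(d), (e) If $\pi(\alpha)$ is not working, then $\alpha \models T_K$ and both claims hold. Let $\pi(\alpha)$ be working and let $\alpha$ meet $Y_i$. The first two disjuncts of $L_k^i$ are then false at $\alpha$. By (a) and (b), the third is false iff there are nonempty sets $\gamma \subseteq \beta \subseteq \alpha \setminus Y_\oi$ such that
\begin{equation} \label{E:witness}
\rk \pi(\beta) = k, \qquad \rk \pi(\gamma) = -1, \qquad \gamma \not\models p_i.
\end{equation}
Put $w = \pi(\alpha)$. By Lemma~\ref{L:pi}, we can choose $\beta$ and $\gamma$ with $\pi(\beta) = c_{k,w}$, $\pi(\gamma) = d_{k,w}$ and $\gamma \cap Y_i = \alpha \cap Y_i$. They satisfy~\eqref{E:witness} if $\alpha \cap Y_i$ marks $d_{k,w}$. This proves (e), and it proves (d) when $w \notin \Delta_k(y)$.

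Conversely, let $\alpha \cap Y_i = \{y\}$ and let $\beta$, $\gamma$ satisfy~\eqref{E:witness}. As $Y_i \not\subseteq \gamma$, the set $\{y\}$ marks $\pi(\gamma)$. So $\pi(\gamma) = d_{k',w'}$ for some $k'$ and some $w' \notin \Delta_{k'}(y)$. The only nonworking point of nonnegative rank that sees $d_{k',w'}$ is $c_{k',w'}$. Hence $k' = k$ and $\pi(\beta) = c_{k,w'}$. The working point $w$ sees $c_{k,w'}$, and therefore $w \leq w'$. Since $\Delta_k(y)$ is upward closed, $w \notin \Delta_k(y)$.
\end{proof}

\begin{lemma} \label{L:N}
If $\pi(\alpha) = w_h$ and $|\alpha \cap Y_i| = 1$, then $\alpha \not\models N^i$.
\end{lemma}
\begin{proof}
Let $\alpha \cap Y_i = \{y_n^i\}$, and let $m_a$ be the content of register $a$ in $\kappa_n$. By Lemma~\ref{L:semantic}(d), $\alpha \not\models R^i$. By Lemma~\ref{L:pi} and the choice of $h$, there is $\beta \subseteq \alpha$ with $y_n^i \in \beta$ and $\pi(\beta) = w_{K+m_a}$. At $\beta$ the label $Q_a^i$ is true and the label $P_a^i$ is false. So $\alpha \not\models Q_a^i \to P_a^i$ for every $a$.
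\end{proof}

\subsection{Encoding of the machine}

Let $\M$ again be an arbitrary machine. We use the abbreviations
\[
(B \preceq C) = (B \to C \vee E_*), \qquad (B \approx C) = (B \preceq C) \wedge (C \preceq B).
\]
In $\Int$ they are equivalent to $B \vee E_* \to C \vee E_*$ and $B \vee E_* \leftrightarrow C \vee E_*$. Hence $\preceq$ is transitive, and the arguments of $\preceq$ and $\vee$ may be replaced by $\approx$-equivalent formulas, with an $\approx$-equivalent result. For each register $a$ put
\begin{align*}
\mathit{Keep}_a^i &= (P_a^\oi \approx P_a^i) \wedge (Q_a^\oi \approx Q_a^i), \\
\mathit{Inc}_a^i &= (P_a^\oi \approx Q_a^i) \wedge \bigl( Q_a^\oi \approx (Q_a^i \vee (Q_a^i \preceq P_a^i)) \bigr).
\end{align*}
For each state $s \neq acc$ we define a formula $\mathit{Step}_s^i$.
\begin{enumerate}
\item If the instruction of $s$ is $s \mapsto \langle a, t \rangle$, then $\mathit{Step}_s^i$ is
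\[
S_t^\oi \wedge \mathit{Inc}_a^i \wedge \bigwedge_{b \neq a} \mathit{Keep}_b^i.
\]
\item If the instruction of $s$ is $s \mapsto \langle a, b, t, u \rangle$, then $\mathit{Step}_s^i$ is
\[
\Bigl( \bigl( S_t^\oi \wedge (P_a^i \preceq P_b^i) \bigr) \vee \bigl( S_u^\oi \wedge (Q_b^i \preceq P_a^i) \bigr) \Bigr) \wedge \bigwedge_{c=1}^{4} \mathit{Keep}_c^i.
\]
\item If $s = rej$, then $\mathit{Step}_s^i$ is $\bot$.
\end{enumerate}
Let $H$ be the conjunction of the formulas
\[
H_s^i = S_s^i \wedge (\mathit{Step}_s^i \to N^1 \vee N^2) \to N^i \vee F_\oi
\]
over $i = 1, 2$ and all states $s \neq acc$. Finally, put
\[
\Phi_\M = H \to (C_{\kappa_0}^1 \to N^1) \vee F_1 \vee F_2.
\]
This formula contains only the variables $p$ and $q$, and it is computable from $\M$.

\begin{lemma} \label{L:accept}
If $\M$ accepts, then $\Phi_\M \notin \ML$.
\end{lemma}
\begin{proof}
We show that $\Phi_\M$ is false at the point $I$ of the model $\mathfrak{M}$ from Section~\ref{S:model}. By Lemma~\ref{L:semantic}, the formulas $F_1$ and $F_2$ are false at $I$, and $C_{\kappa_0}^1$ is true at $G \cup \{y_0^1\}$. By Lemma~\ref{L:N}, the formula $N^1$ is false at $G \cup \{y_0^1\}$. So the conclusion of $\Phi_\M$ is false at $I$.

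It remains to verify $H_s^i$. Let $\alpha \models S_s^i$ and $\alpha \not\models N^i \vee F_\oi$. We must find a subset of $\alpha$ at which $\mathit{Step}_s^i$ is true and $N^1 \vee N^2$ is false.

Since $\alpha \not\models R^i$, the set $\alpha$ meets $Y_i$ and $\pi(\alpha)$ is working. Since $\alpha \models S_s^i$, Lemma~\ref{L:semantic}(e) shows that $\alpha \cap Y_i = \{y_n^i\}$ for some $n$. By Lemma~\ref{L:semantic}(d), we have $\pi(\alpha) = w_h$, and $\kappa_n$ has the form $\langle s, m_1, \ldots, m_4 \rangle$. As $s \neq acc$, it follows that $n < \ell$ and that $s$ is nonterminal. Also $Y_\oi \subseteq \alpha$, because $\alpha \not\models F_\oi$. Put
\[
\beta = (\alpha \cap G) \cup \{ y_n^i, y_{n+1}^\oi \} \subseteq \alpha.
\]
By Lemma~\ref{L:N}, $\beta \not\models N^1 \vee N^2$.

We check that $\beta \models \mathit{Step}_s^i$. If $t$ is the state of $\kappa_{n+1}$, then $\beta \models S_t^\oi$. The formula $E_*$ is true at every nonempty subset of $\beta$ that omits $y_n^i$ or $y_{n+1}^\oi$. So, to evaluate $\preceq$ and $\approx$, we need only consider the subsets $\gamma \subseteq \beta$ that contain both. For these,
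\[
\gamma \models P_a^i \iff \rk \pi(\gamma) < K + m_a, \qquad
\gamma \models Q_a^i \iff \rk \pi(\gamma) < K + m_a + 1.
\]
The same equivalences hold for $P_a^\oi$ and $Q_a^\oi$, with the register contents of $\kappa_{n+1}$. This verifies $\mathit{Keep}_a^i$ for every register that is not changed. It also verifies $P_a^i \preceq P_b^i$ if $m_a \leq m_b$, and $Q_b^i \preceq P_a^i$ if $m_a > m_b$.

Finally, by Lemma~\ref{L:pi}, the formula $Q_a^i \preceq P_a^i$ is false at $\gamma$ iff $\pi(\gamma)$ sees a point of rank $K + m_a$. By~\eqref{E:ladder}, the formula $Q_a^i \vee (Q_a^i \preceq P_a^i)$ is then true at $\gamma$ iff $\rk \pi(\gamma) < K + m_a + 2$. This verifies $\mathit{Inc}_a^i$ when register $a$ is increased.
\end{proof}

\subsection{Reduction of the halting problem}

\begin{lemma} \label{L:reject}
If $\M$ rejects, then $\vdash \Phi_\M$.
\end{lemma}
\begin{proof}
Suppose that $\M$ rejects and $\Phi_\M \notin \mathbf{U}$. Then there is a Kripke model in which all formulas of $\mathbf{U}$ are true, with a point $x$ such that
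\[
x \models H, \qquad x \not\models F_1, \qquad x \not\models F_2, \qquad x \not\models C_{\kappa_0}^1 \to N^1.
\]
We prove the following claim: \emph{if $\kappa$ occurs in the computation of $\M$ and $x \not\models C_\kappa^i \to N^i$, then $\kappa$ has a successor $\kappa'$, and $x \not\models C_{\kappa'}^\oi \to N^\oi$.} By induction, the claim implies that the computation is infinite, which is a contradiction.

Let $\kappa = \langle s, m_1, \ldots, m_4 \rangle$, and note that $s \neq acc$. By Lemma~\ref{L:local}(b), we may apply Lemma~\ref{L:key}(b) with $E = E_\oi$, $B = C_\kappa^i$, $C = N^i$ and $D = F_\oi$. Since $\neg E_\oi \to F_\oi$ is equivalent to $F_\oi$, we get
\[
\vdash (C_\kappa^i \to N^i \vee F_\oi) \to (C_\kappa^i \to N^i) \vee F_\oi.
\]
The conclusion is false at $x$. So there is $y \geq x$ with $y \models C_\kappa^i$ and $y \not\models N^i \vee F_\oi$. The formulas $S_s^i$ and $H_s^i$ are true at $y$. Hence there is $z \geq y$ such that
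\[
z \models C_\kappa^i, \qquad z \models \mathit{Step}_s^i, \qquad z \not\models N^1, \qquad z \not\models N^2.
\]
In particular $s \neq rej$, so $\kappa$ has a successor $\kappa' = \langle s', m_1', \ldots, m_4' \rangle$. It suffices to show that $z \models C_{\kappa'}^\oi$.

The formula $E_j$ implies $R^j$ for $j = 1, 2$, so both $E_1$ and $E_2$ are false at $z$. Write $n_a = K + m_a$ and $n_a' = K + m_a'$. Since $z \models C_\kappa^i$, for every register $a$ we have
\begin{equation} \label{E:old}
z \models P_a^i \approx T_{n_a}, \qquad z \models Q_a^i \approx T_{n_a+1}.
\end{equation}

\textbf{Step 1:} $z \models S_{s'}^\oi$. This is immediate for an instruction $s \mapsto \langle a, t \rangle$. Let the instruction be $s \mapsto \langle a, b, t, u \rangle$. Suppose that the disjunct of $\mathit{Step}_s^i$ corresponding to the wrong outcome of the test is true at $z$. Then either $m_a > m_b$ and $z \models P_a^i \preceq P_b^i$, or $m_a \leq m_b$ and $z \models Q_b^i \preceq P_a^i$. In both cases~\eqref{E:old} and Lemma~\ref{L:local}(a) give
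\[
z \models T_{n_b+1} \preceq T_{n_b}.
\]
Since $z \not\models E_*$, Lemma~\ref{L:local}(c) gives $z \models T_{n_b+1} \to T_{n_b}$. Together with $z \models C_\kappa^i$, this implies $z \models Q_b^i \to P_b^i$, which contradicts $z \not\models N^i$. So the other disjunct is true at $z$, and it contains $S_{s'}^\oi$.

\textbf{Step 2:} for every register $a$,
\begin{equation} \label{E:new}
z \models P_a^\oi \approx T_{n_a'}, \qquad z \models Q_a^\oi \approx T_{n_a'+1}.
\end{equation}
If $m_a' = m_a$, this follows from~\eqref{E:old} and $\mathit{Keep}_a^i$. If $m_a' = m_a + 1$, the first half follows from~\eqref{E:old} and $\mathit{Inc}_a^i$. By~\eqref{E:old} and Lemma~\ref{L:local}(c), we also have
\[
z \models (Q_a^i \vee (Q_a^i \preceq P_a^i)) \approx (T_{n_a+1} \vee (T_{n_a+1} \to T_{n_a})).
\]
The right-hand side is $T_{n_a+2}$, so $\mathit{Inc}_a^i$ gives the second half.

\textbf{Step 3:} if $z \models L_k^\oi \approx T_n$, then $z \models L_k^\oi \leftrightarrow T_n \vee E_\oi$. Put $B = L_k^\oi$ and $C = T_n \vee E_\oi$. Since $E_\oi$ implies $B$, the assumption gives
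\[
z \models B \to C \vee E_i, \qquad z \models C \to B \vee E_i.
\]
By Lemma~\ref{L:local}(b), both $B$ and $C$ are dense and $E_i$-local. As $z \not\models E_i$, Lemma~\ref{L:key}(c) gives $z \models B \to C$ and $z \models C \to B$.

Applying Step 3 to~\eqref{E:new} and using Step 1, we obtain $z \models C_{\kappa'}^\oi$. This proves the claim and the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
The inclusions are given by Lemma~\ref{L:interval}. Let $\mathbf{U} \subseteq L \subseteq \ML$. By Lemmas~\ref{L:machine}, \ref{L:accept} and~\ref{L:reject}, the set
\[
X = \{ e \mid \Phi_{\M_e} \in L \}
\]
contains $\mathcal{K}_1$ and is disjoint from $\mathcal{K}_0$. So $X$ is not recursive. If $L$ is r.e., then $X$ is r.e. and hence $\Sigma^0_1$-complete. If the complement of $L$ is r.e., then the complement of $X$ is $\Sigma^0_1$-complete for the same reason. The map $e \mapsto \Phi_{\M_e}$ reduces $X$ to the 2-variable fragment of $L$, which completes the proof.
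\end{proof}

\subsection{Corollaries}

\begin{corollary}
The 2-variable fragment of $\ML$ is $\Pi^0_1$-complete, and the 2-variable fragment of $\Sk$ is $\Sigma^0_1$-complete. In particular, some formula in two variables belongs to $\ML$ but not to $\Sk$.
\end{corollary}

This is immediate from Theorem~\ref{T:main}. In contrast, $\ML$ and $\Sk$ contain the same formulas in one variable~\cite{SS}. For the remaining corollaries we identify the logic $\Int + A$.

\begin{lemma} \label{L:SU}
$\Int + A = \SU$, and this logic contains $KP$.
\end{lemma}
\begin{proof}
Substituting $q$, $r$ for $r$, $s$ in $su$, we obtain a formula that implies $A$. For the converse, take a Kripke model in which all formulas of $\Int + A$ are true. We first show the following.
\begin{itemize}
\item[$(*)$] If $x \not\models B \to B'$ and $x \not\models C \to C'$, then there is $u \geq x$ with $u \models \neg B \to C$ and $u \not\models B' \vee C'$.
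\end{itemize}
Choose $z \geq x$ with $z \models C$ and $z \not\models C'$. If $z \not\models B'$, take $u = z$. Otherwise the formula $D = B' \wedge (\neg B \to C)$ is true at $z$, so $x$ refutes both $B \to D$ and $D \to C'$. By $A$, there is $u \geq x$ with $u \models \neg B \to D$ and $u \not\models D \vee C'$. Then $u \models \neg B \to C$, and therefore $u \not\models B'$. This proves $(*)$.

Let $x$ refute the conclusion of $su$. Apply $(*)$ with $B = p$, $C = q$, $B' = p \to r$ and $C' = q \to s$. We get $u \geq x$ at which $\neg p \to q$ is true, while $p \to r$ and $q \to s$ are false. Now apply $(*)$ at $u$ with $B = q$, $C = p$, $B' = s$ and $C' = r$. We get a point at which $(\neg p \to q) \wedge (\neg q \to p)$ is true and $r \vee s$ is false. So $x$ refutes the premise of $su$, and $su$ is true in the model.

Finally, $(*)$ with $B = C = \neg p$, $B' = q$ and $C' = r$ shows that $KP$ is true in the model, since $\neg\neg p \to \neg p$ is equivalent to $\neg p$.
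\end{proof}

\begin{corollary}
The logic $\SU$ is $\Sigma^0_1$-complete and lacks the finite model property.
\end{corollary}
\begin{proof}
Use Theorem~\ref{T:main}, Lemma~\ref{L:SU}, and the fact that a calculus with the finite model property is decidable.
\end{proof}

\begin{corollary}
Every consistent superintuitionistic logic that contains $A$ and has the disjunction property has an undecidable 2-variable fragment.
\end{corollary}
\begin{proof}
By a theorem of Maksimova~\cite{Maks}, every consistent superintuitionistic logic that contains $KP$ and has the disjunction property is included in $\ML$. By Lemma~\ref{L:SU}, our logic is of this kind, so Theorem~\ref{T:main} applies.
\end{proof}

\section{Conclusion and further research}

We have shown that an axiom with eight connectives makes the intuitionistic calculus undecidable, and that decidability cannot be restored by further axioms without losing consistency or the disjunction property.

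Three parameters of the result are optimal. First, the tested formulas need two variables, since the 1-variable fragment of every superintuitionistic logic is decidable by Nishimura's description of 1-variable formulas~\cite{Nish}. Second, the two variables in the axioms of $\mathbf{U}$ cannot be reduced to one, by~\cite{Sob}. Third, an undecidable calculus needs a disjunction in its axioms by~\cite{McKay}, and one occurrence is enough, because $A$ is interderivable over $\Int$ with
\[
((\neg p \to q) \to q \vee r) \wedge ((p \to q) \to s) \wedge ((q \to r) \to s) \to s.
\]

We have not proved that the length of $A$ is optimal. Is $\Int + B$ decidable for every formula $B$ with at most seven connectives? Our proof also depends essentially on negation, so it remains to find a comparably short undecidable axiom without $\neg$ and $\bot$.

\end{document}
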